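\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tabularx}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{repmain}{Theorem~\ref{thm:main}}
\newtheorem*{repcut}{Theorem~\ref{thm:cut}}
\newtheorem*{repfour}{Theorem~\ref{thm:four}}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ve}[1]{\mathbf{#1}}
\newcommand{\Wone}{\textsf{W[1]}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\clique}{\textsc{Clique}}
\newcommand{\svs}{\textsc{Sparse Vector Sum}}
\newcommand{\prob}[3]{\begin{center}
\begin{tabularx}{\textwidth}{lX}
\multicolumn{2}{l}{#1}\\
\textbf{Input:}&#2\\
\textbf{Find:}&#3
\end{tabularx}\end{center}}

\title{A Short Hardness Proof for Scheduling Few Types of Jobs\\ on Related and Unrelated Machines}
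\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Makespan minimization with $k$ job types is fixed-parameter tractable on identical machines. Kouteck\'y and Zink proved that it becomes \Wone-hard on uniformly related machines, even with all numbers in unary, and also on unrelated machines with a job sizes matrix of rank $2$. Their proof builds on the \Wone-hardness of \textsc{Unary Bin Packing}, which is a substantial theorem in itself.

We give a short proof of their result which assumes only the hardness of \clique. We choose job sizes so that a load made up of at most four job types cannot be made up in any other way. The speed of a machine can then prescribe its jobs, and three more job types decide which machines follow their prescription.

As by-products, \textsc{Cutting Stock} with unary input is \Wone-hard parameterized by the number of item types, and $Q|HM|C_{\max}$ is \NP-hard with $4$ job types.
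\end{abstract}

\section{Introduction}

In makespan minimization, $n$ jobs are to be distributed among $m$ machines so that the last machine finishes as early as possible. Suppose that the jobs come in only $k$ types. On identical machines the problem is then well understood. Goemans and Rothvoss~\cite{GR} solved it in polynomial time for each fixed $k$, even in the \emph{high-multiplicity} ($HM$) encoding, where the number of jobs of each type is written in binary. Recently, Koana and Kumabe~\cite{KK} showed that it is fixed-parameter tractable in $k$.

The picture changes when the machines differ. On \emph{uniformly related} machines ($Q||C_{\max}$), a job of size $p$ takes time $p/s_i$ on a machine of speed $s_i$. On \emph{unrelated} machines ($R||C_{\max}$), the processing times form an arbitrary $k\times m$ matrix. Dynamic programming solves both problems in time $m\cdot n^{O(k)}$. The main result of Kouteck\'y and Zink is that $k$ is unlikely to be removable from the exponent. Write $\ve n$ for the job multiplicities, $\ve p$ for the job sizes, and $\ve s$ for the speeds.

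\begin{theorem}[{\cite[Theorem 5]{KZ}}]\label{thm:main}
The following problems are \Wone-hard with the number of job types as the parameter:
\textbf{(a)} $Q||C_{\max}$ with unary $\ve n$, $\ve p$, and $\ve s$;
\textbf{(b)} $R||C_{\max}$ with unary $\ve n$ and $\ve p$, where the matrix $\ve p$ has rank $2$.
\end{theorem}

The only proof we know of is the original one, and it is a chain of reductions. Jansen et al.~\cite{JKMS} go from \textsc{Subgraph Isomorphism}, through vector packing and non-averaging sets, to \textsc{Unary Bin Packing} with few bins. Kouteck\'y and Zink continue to a balanced variant of that problem and then to scheduling, where a machine stands for an item and chooses a bin. To keep the jobs of different bins apart, they use two packing bounds and an induction over the bins, and they finish with an averaging argument. This suggests a question:
\begin{quote}
\emph{Can we bypass bin packing and read a clique directly off a schedule?}
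\end{quote}
We show that we can. The whole proof, starting from \clique, is in Sections~\ref{sec:clique}--\ref{sec:sched}. It has three steps.
\begin{enumerate}
\item A clique corresponds to a choice of vectors, each with at most four nonzero entries, that add up to a target (Lemma~\ref{lem:clique}).
\item For suitable job sizes of polynomial magnitude, such a vector of jobs is determined by its total size (Lemma~\ref{lem:sizes}).
\item Each vector gets a machine. A \emph{selector} job on this machine leaves room for exactly that vector, and machines without a selector are filled with \emph{filler} jobs (Lemma~\ref{lem:sched}).
\end{enumerate}
Apart from dispensing with~\cite{JKMS}, this removes the balancing step, the induction, and the averaging argument. The second step concerns a single machine and takes one inequality.

\paragraph{Earlier Ideas.}
The first step adapts Marx's \textsc{Grid Tiling} encoding of \clique~\cite{Marx,CFK}. Hardness of multidimensional subset sum in unary is known~\cite{GOR}, and sparse vectors with shifted, complementary entries are used for it by Inamdar et al.~\cite{ILSS}. The second step is the classical argument that the moment curve spans a neighborly polytope~\cite{Gale}, also familiar from the recovery of sparse nonnegative vectors~\cite{DT}. Storing convex quantities in the digits of an integer goes back at least to Behrend~\cite{Behrend}. From~\cite{KZ} we take the use of tight instances, of large jobs that fix the role of a machine, and of the blocker jobs that turn (a) into (b). Our contribution is the third step and the observation that these pieces suffice. We prove all three lemmas in full.

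\paragraph{Other Consequences.}
The first two steps already answer a question asked in~\cite{KZ}.

\begin{theorem}\label{thm:cut}
\textsc{Cutting Stock} with unary input is \Wone-hard with the number of item types as the parameter.
\end{theorem}

A variant of the third step lowers the number of job types in~\cite[Theorem 1]{KZ} from $6$ to $4$.

\begin{theorem}\label{thm:four}
$Q|HM|C_{\max}$ is \NP-hard with $4$ job types.
\end{theorem}

Neither statement is needed for Theorem~\ref{thm:main}. We do not treat the other objectives studied in~\cite{KZ}.

\section{Preliminaries}

Let $\N=\{0,1,2,\dots\}$ and $[m]=\{1,\dots,m\}$. Vectors are set in boldface, $\ve w\ve x$ is the dot product, and $\|\ve x\|_1$ is the sum of the entries of $\ve x\in\N^d$.

\prob{\textsc{Makespan Minimization on Uniformly Related Machines} ($Q||C_{\max}$)}
{Sizes and multiplicities of $k$ job types, machines $M_1,\dots,M_m$ with speeds $s_1,\dots,s_m$, and a bound $T$.}
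{An assignment of all jobs in which the jobs on $M_i$ have total size at most $Ts_i$, for every $i\in[m]$.}

Our instances have $T=1$ and integer speeds, so $s_i$ is simply the capacity of $M_i$. An instance is \emph{tight} if the total size of the jobs equals the total capacity. Every feasible schedule of a tight instance fills every machine exactly. In $R||C_{\max}$ there are no speeds, a job of type $j$ has size $p^i_j$ on $M_i$, and every machine has capacity $T$.

Our proof of Theorem~\ref{thm:main} relies on one outside result.

\begin{proposition}[Downey and Fellows~\cite{DF}]\label{prop:clique}
\clique, the problem of deciding whether a simple graph $G$ has $q$ pairwise adjacent vertices, is \Wone-hard parameterized by $q$.
\end{proposition}

We pass through the following problem.

\prob{\svs}
{Integers $A,K\ge1$; vectors $\ve x^1,\dots,\ve x^m\in\N^d$, each with at most four nonzero entries and with $\|\ve x^i\|_1=A$; a target $\ve b\in\N^d$ with $\|\ve b\|_1=KA$ and $b_t<\sum_{i}x^i_t$ for all $t\in[d]$.}
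{A set $S\subseteq[m]$ with $\sum_{i\in S}\ve x^i=\ve b$.}

Summing over the coordinates shows that $K<m$ and that every solution has $|S|=K$.

\section{Hardness}

\subsection{Reducing \clique\ to \svs}\label{sec:clique}

Let $G$ have $N$ vertices, and name them $N+1,\dots,2N$. We may assume that $2\le q\le N$ and that $G$ has an edge. Consider a $q\times q$ grid of \emph{cells} $(i,j)\in\Z_q^2$, with indices taken modulo $q$. Each cell owns two coordinates, whose unit vectors are $\ve r_{i,j}$ and $\ve c_{i,j}$. An ordered pair of vertices $(u,v)$ \emph{fits} a diagonal cell if $u=v$, and it fits an off-diagonal cell if $uv$ is an edge. For each cell $(i,j)$ and each pair $(u,v)$ that fits it, create the vector
\[
u\,\ve r_{i,j}+(2N-u)\,\ve r_{i,j+1}\;+\;v\,\ve c_{i,j}+(2N-v)\,\ve c_{i+1,j}.
\]
The target $\ve b$ is $2N$ in every coordinate. Thus $d=2q^2$, $A=4N$, $K=q^2$, and $m\le q^2N^2$. Since vertex names exceed $N$,
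\begin{equation}\label{eq:two}
\text{any two vectors of a cell add up to more than $2N$ in both coordinates it owns.}
\end{equation}
Every cell has at least two vectors, so~\eqref{eq:two} also shows that the instance meets the condition $b_t<\sum_i x^i_t$.

\begin{lemma}\label{lem:clique}
If $G$ has a $q$-clique, then this instance has a solution. Conversely, if $\ve b$ is a sum of the vectors above, even with repetitions, then $G$ has a $q$-clique.
\end{lemma}

\begin{proof}
Given a clique $\{v_i : i\in\Z_q\}$, choose the pair $(v_i,v_j)$ in cell $(i,j)$. Coordinate $\ve r_{i,j}$ receives $v_i+(2N-v_i)$, and coordinate $\ve c_{i,j}$ receives $v_j+(2N-v_j)$.

Conversely, a sum equal to $\ve b$ has $K=q^2$ terms. By~\eqref{eq:two}, no two come from the same cell, so each cell $(i,j)$ contributes exactly one pair $(u_{i,j},v_{i,j})$. Coordinate $\ve r_{i,j}$ says that $u_{i,j}+(2N-u_{i,j-1})=2N$, so $u_{i,j}=u_i$ depends only on $i$. In the same way, coordinate $\ve c_{i,j}$ shows that $v_{i,j}=v_j$ depends only on $j$. The diagonal cells give $u_i=v_i$, and then the other cells say that $v_iv_j$ is an edge whenever $i\ne j$.
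\end{proof}

\subsection{Job Sizes That Determine a Sparse Vector}\label{sec:sizes}

Given an instance of \svs, put
\[
D=KAd^8+1\qquad\text{and}\qquad w_t=1+tD+t^2D^2+\dots+t^8D^8\quad\text{for }t\in[d].
\]
The exponent $8$ is a constant, so these numbers are polynomial in $K$, $A$, and $d$.

\begin{lemma}\label{lem:sizes}
Let $\ve x,\ve y\in\N^d$ with $\|\ve x\|_1,\|\ve y\|_1\le KA$, where $\ve x$ has at most four nonzero entries. If $\ve w\ve y=\ve w\ve x$, then $\ve y=\ve x$.
\end{lemma}

\begin{proof}
The power sums $\sum_j y_j\,j^e$ for $e=0,\dots,8$ are smaller than $D$, so they are the base-$D$ digits of $\ve w\ve y$. The same holds for $\ve x$. Hence $\sum_j y_jf(j)=\sum_j x_jf(j)$ for every polynomial $f$ of degree at most $8$. Fix $t\in[d]$ and take
\[
f(z)=\prod_{j\ne t,\ x_j>0}(z-j)^2 .
\]
This polynomial has degree at most $8$, is nonnegative, and satisfies $f(t)>0$. Therefore
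\[
y_tf(t)\;\le\;\sum_j y_jf(j)\;=\;\sum_j x_jf(j)\;=\;x_tf(t).
\]
So $y_t\le x_t$ for all $t$. As $\ve w$ is positive and $\ve w\ve y=\ve w\ve x$, equality holds throughout.
\end{proof}

\subsection{Hardness of $Q||C_{\max}$ and $R||C_{\max}$}\label{sec:sched}

We now turn an instance of \svs\ into a scheduling instance $I$. Let
\[
a_i=\ve w\ve x^i\quad\text{for }i\in[m],\qquad H=a_1+\dots+a_m .
\]
Then $a_i<H$ because $m\ge2$, and $\ve w\ve b<H$ by the condition on $\ve b$. Machine $M_i$ has speed $s_i=H^2+a_i$, and $T=1$. The jobs are:
\begin{itemize}
\item $b_t$ \emph{tokens} of size $w_t$, for each $t\in[d]$;
\item $K$ \emph{selectors} of size $H^2$;
\item $(m-K)H$ \emph{fillers}, of which $H-\ve w\ve b$ are \emph{long}, of size $H+1$, and the rest are \emph{short}, of size $H$.
\end{itemize}
There are $d+3$ job types, and all numbers are polynomial in $m$, $A$, and $d$. The instance is tight, since the total job size is
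\[
\ve w\ve b+KH^2+(m-K)H^2+(H-\ve w\ve b)=mH^2+H=s_1+\dots+s_m .
\]

\begin{lemma}\label{lem:sched}
The instance $I$ has a feasible schedule if and only if the \svs\ instance has a solution.
\end{lemma}

\begin{proof}
Let $S$ be a solution. For $i\in S$, give $M_i$ one selector and $x^i_t$ tokens of each type $t$. For $i\notin S$, give $M_i$ exactly $H$ fillers, $a_i$ of them long. In both cases the load is $H^2+a_i$. All jobs are used, because $|S|=K$, $\sum_{i\in S}\ve x^i=\ve b$, and $\sum_{i\notin S}a_i=H-\ve w\ve b$.

Conversely, take a feasible schedule. By tightness, every machine is full. Let $S$ be the set of those $i$ for which $M_i$ has a selector. A selector leaves room $a_i<H$ on $M_i$, which is too little for a filler or a second selector. So $|S|=K$, and for $i\in S$ the other jobs on $M_i$ are tokens of total size exactly $a_i=\ve w\ve x^i$. There are only $KA$ tokens, so Lemma~\ref{lem:sizes} applies, and their multiplicity vector is $\ve x^i$. These $K$ machines thus hold $A$ tokens each, which accounts for all tokens. Hence $\sum_{i\in S}\ve x^i=\ve b$.
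\end{proof}

\begin{repmain}
The following problems are \Wone-hard with the number of job types as the parameter:
\textbf{(a)} $Q||C_{\max}$ with unary $\ve n$, $\ve p$, and $\ve s$;
\textbf{(b)} $R||C_{\max}$ with unary $\ve n$ and $\ve p$, where the matrix $\ve p$ has rank $2$.
\end{repmain}

\begin{proof}
\textbf{(a)} By Lemmas~\ref{lem:clique} and~\ref{lem:sched}, we obtain from $(G,q)$ an equivalent instance $I$ with $2q^2+3$ job types. The number of machines and all sizes, multiplicities, and speeds are integers bounded by a fixed polynomial in $N$. So $I$ can be written in unary in polynomial time, and Proposition~\ref{prop:clique} gives the claim.

\textbf{(b)} We simulate the speeds by blockers, as in~\cite{KZ}. Keep the jobs of $I$, with the same size on every machine, and set $T=3\max_i s_i$. Add $m$ \emph{blockers} of one new type, which has size $T-s_i$ on $M_i$. This size exceeds $T/2$, so a feasible schedule has exactly one blocker on each machine, leaving room $s_i$ on $M_i$. The new instance is therefore equivalent to $I$, and its numbers are still polynomial. Each row of its job sizes matrix is a positive multiple of $(1,\dots,1)$, except for the blocker row $(T-s_1,\dots,T-s_m)$. That row is not constant, since two different vectors of a cell give different $a_i$ by Lemma~\ref{lem:sizes}. Hence the rank is exactly $2$.
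\end{proof}

\subsection{\Wone-hardness of \textsc{Cutting Stock}}

In \textsc{Cutting Stock} we are given item types with sizes and multiplicities, bin types with sizes and costs, and a budget. We may buy any number of bins of each type, and must pack all items within the budget.

\begin{repcut}
\textsc{Cutting Stock} with unary input is \Wone-hard with the number of item types as the parameter.
\end{repcut}

\begin{proof}
Start from the instance of Section~\ref{sec:clique}. The items are the tokens, so there are $2q^2$ item types. Bin type $i$ has size and cost $\ve w\ve x^i$, and the budget is $\ve w\ve b$. All numbers are polynomial in $N$. A clique gives a solution $S$, and buying one bin of each type $i\in S$ meets the budget. Conversely, the budget equals the total item size, so in a packing within budget every bin bought is full. By Lemma~\ref{lem:sizes}, a bin of type $i$ then contains exactly $\ve x^i$. Thus $\ve b$ is a sum of vectors $\ve x^i$, and Lemma~\ref{lem:clique} gives a clique.
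\end{proof}

\subsection{\NP-hardness with Four Job Types}

When only two coordinates are needed, divisibility can take over the role of the selectors.

\begin{repfour}
$Q|HM|C_{\max}$ is \NP-hard with $4$ job types.
\end{repfour}

\begin{proof}
Given positive integers $a_1,\dots,a_{2h}$ with sum $2B$, it is \NP-hard to decide whether exactly $h$ of them sum to $B$~\cite[Problem SP12]{GJ}. Let $L=2B+1$ and $T=1$, and give $M_i$ speed $L^2(L+1)+a_i$ for $i\in[2h]$. Create $hL$ \emph{red} jobs of size $L(L+1)$ and $h(L+1)$ \emph{blue} jobs of size $L^2$. Then make $B$ jobs of each color \emph{long} by adding $1$ to their size. This is a tight instance with four job types.

Suppose that $|S|=h$ and $\sum_{i\in S}a_i=B$. Give $M_i$ exactly $L$ red jobs if $i\in S$, and $L+1$ blue jobs otherwise, in both cases $a_i$ of them long. This fills every machine and uses all jobs.

Conversely, suppose that in a feasible schedule $M_i$ has $x$ red and $y$ blue jobs. The machine is full, and there are fewer than $L$ long jobs in total. Reading its load modulo $L$ shows that it has exactly $a_i$ long jobs, and hence $x(L+1)+yL=L(L+1)$. So $L$ divides $x$, and $(x,y)$ is $(L,0)$ or $(0,L+1)$. The red jobs therefore fill exactly $h$ machines, whose numbers $a_i$ add up to the number $B$ of long red jobs.
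\end{proof}

\section{Open Problems}

Two questions remain after these reductions.
\begin{itemize}
\item Is $Q|HM|C_{\max}$ \NP-hard with $3$ job types? For two job sizes, scheduling with machine-dependent deadlines is solvable in polynomial time~\cite{MSS}.
\item Our number of job types is quadratic in the clique size. The reduction of~\cite{KZ} is linear in the number of bins, and so is better suited to passing on fine-grained lower bounds for bin packing~\cite{JKMS,BDW}. Is there an equally short proof that gives such bounds directly, and that also covers the $\ell_2$ and $\sum w_jC_j$ objectives?
\end{itemize}

\end{document}
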